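# The price of oracle efficiency in linear bandits is $d^{1/4}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $d$-dimensional stochastic linear bandits with adaptively chosen action sets, the minimax regret is $\tilde\Theta(d\sqrt T)$. The best known bound for efficient algorithms that access the sets by linear optimization is $\tilde O(d^{3/2}\sqrt T)$. Agrawal and Goyal asked whether a gap is necessary. We settle the question in the oracle model, where the optimal rate is $\tilde\Theta(d^{5/4}\sqrt T)$. We give a polynomial-time algorithm and an unconditional lower bound. The rate becomes $d^{3/2}\sqrt T$ if past action sets cannot be queried, and $d\sqrt T$ if the sets are chosen obliviously. Our algorithm also attains, in polynomial time, the recently determined minimax rates for adaptive menus of $K$ actions.

## 1. Problem and results

Let $\mathbb B$ be the Euclidean unit ball of $\mathbb R^d$, and let $\theta\in\mathbb B$ be unknown. In round $t=1,\dots,T$, an adversary chooses a nonempty compact set $A_t\subseteq\mathbb B$. The choice may depend on $\theta$ and on past sets, actions and rewards. The learner plays $a_t\in A_t$ and observes $\langle a_t,\theta\rangle+\eta_t$, where $\eta_t$ is conditionally centered and subgaussian with variance proxy 1. The regret is
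$$\mathrm{Reg}=\sum_{t=1}^T\max_{a\in A_t}\langle a-a_t,\theta\rangle .$$

In the **oracle model**, the learner accesses $A_t$ only through an oracle $O_t(v)\in\arg\max_{a\in A_t}\langle a,v\rangle$. In round $t$ it may call $O_1,\dots,O_t$, as can any program that stores its past inputs. A **current-oracle** learner calls only $O_t$. In the **list model**, $A_t$ is given as a list of at most $K$ vectors, where $K\ge2$.

Running time counts real-arithmetic operations, random samples and oracle calls. The horizon $T\ge3$ is known, $\Lambda=\ln T$, and $c,C$ denote positive absolute constants.

### Previous results

Without computational limits, the optimal regret is $\tilde\Theta(d\sqrt T)$ [1, 10]. Agrawal and Goyal [4] proved that Thompson sampling, a current-oracle algorithm, achieves $\tilde O(d^{3/2}\sqrt T)$. They asked whether an efficient algorithm can reach $d\sqrt T$ or whether there is a computational gap. SpannerIGW [18] also gives $d^{3/2}\sqrt T$.

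Efficient $\tilde O(d\sqrt T)$ algorithms are known for a fixed convex action set [13], and Thompson sampling attains this rate on a fixed smooth, strongly convex set [3]. For general changing sets, I know of no efficient bound below $d^{3/2}\sqrt T$ and no oracle lower bound polynomially above $d\sqrt T$.

In the list model, Jin [14] recently showed that for $T\ge d^2$ the minimax rate is, up to logarithms, $K^{1/4}\sqrt{dT}$ when $K\le d$ and $(d\min\{d,\log K\})^{1/4}\sqrt{dT}$ when $K\ge d$. Those algorithms enumerate exponentially many experts, and [14] names computational efficiency as its main open problem. The previous polynomial-time bound is $\tilde O(\min\{\sqrt{dKT},d\sqrt T\})$ [1, 12].

### New results

**Theorem 1.** In the oracle model, an algorithm with running time $\mathrm{poly}(d,T)$ achieves
$$\mathbb E\,\mathrm{Reg}\le C\,d^{5/4}\sqrt T\,\Lambda^{5/2}.$$

**Theorem 2.** In the list model, an algorithm with running time $\mathrm{poly}(d,K,T)$ achieves
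$$\mathbb E\,\mathrm{Reg}\le C\big(\min\{K,d\}\min\{d,\ln 2K\}\big)^{1/4}\sqrt{dT}\,\Lambda^{5/2}.$$

**Theorem 3.** Let $T\ge d^3$ and let the noise be standard Gaussian. Consider any randomized learner with unlimited computation and at most $Q\ge1$ oracle calls per round.

(a) If $\ln(QT)\le c\sqrt d$, some instance forces $\mathbb E\,\mathrm{Reg}\ge c\,d^{5/4}\sqrt{T/\ln(QT)}$.

(b) If the learner is current-oracle and $\ln(QT)\le cd$, some instance forces $\mathbb E\,\mathrm{Reg}\ge c\,d^{3/2}\sqrt{T/\ln(QT)}$.

**Theorem 4.** Suppose the sets and their oracles are fixed in advance, and each $\eta_t$ is independent of everything preceding it. Then a current-oracle algorithm achieves $\mathbb E\,\mathrm{Reg}\le Cd\sqrt T\Lambda^{3/2}$. In expectation it uses polynomial time and $O(\Lambda^3)$ calls per round.

For horizons $d^3\le T\le\mathrm{poly}(d)$, these theorems determine the best regret achievable with polynomially many oracle calls:

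| Action sets | Oracles available | Optimal regret |
|---|---|---|
| adaptive | current and past | $\tilde\Theta(d^{5/4}\sqrt T)$ |
| adaptive | current only | $\tilde\Theta(d^{3/2}\sqrt T)$ |
| oblivious | either | $\tilde\Theta(d\sqrt T)$ |

The lower bounds concern oracle access. They do not apply to algorithms that exploit a particular description of $A_t$. The polynomial running times are not optimized.

### Approach

Our algorithms combine explicit exploration with greedy play, as does the phased exploration and greedy exploitation method of Chaudhuri and Tewari [9]. They estimate from forced exploration on a small spanning set, exploit through an argmax oracle, and control all actions at once through one vector-valued martingale.

We attach a vector-valued martingale to every past action set, using only observations made after that set was chosen. The adversary could not have tailored the set to the noise in those observations. The old oracle can therefore search the set for errors in the current estimate. The main step is to show that passing these retrospective tests forces the estimates to have been accurate, on average, when they were used.

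## 2. Tools

Define
$$(\kappa,\gamma)=\begin{cases}(d^2,\ d)&\text{in the oracle model},\\ (\min\{K,d\},\ \min\{d,\ln2K\})&\text{in the list model}.\end{cases}$$

Fix a set $A$ with oracle $O$, an estimate $w$, and $\varepsilon>0$. Put
$$\hat a=O(w),\qquad g(a)=\langle\hat a-a,w\rangle,\qquad p(a)=\frac{\varepsilon}{\varepsilon+g(a)},$$
$$b(a)=\sqrt{p(a)}\,(a-\hat a),\qquad N(v)=\max_{a\in A}|\langle b(a),v\rangle| .$$
Then $N$ is a seminorm and $\|b(a)\|\le2$. This reweighting and the next two lemmas adapt the methods of [18] and [6].

**Lemma 5 (search).** Given $v$, one can find $a\in A$ with $|\langle b(a),v\rangle|\ge N(v)/2$ using $O(\log(2+\|w\|/\varepsilon))$ calls.

*Proof.* If $N(v)=0$, any action works. Otherwise write $\ell(a)=\langle a-\hat a,v\rangle$ and $h(a)=\varepsilon+g(a)\in[\varepsilon,H]$, where $H=\varepsilon+2\|w\|$. We try both $v$ and $-v$, so we may assume that a maximizer $a^\circ$ in $N(v)$ has $\ell(a^\circ)>0$.

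One call gives $\ell_{\max}=\max_A\ell$. Since $\ell(a^\circ)/\sqrt{h(a^\circ)}\ge\ell_{\max}/\sqrt H$,
$$\alpha^\circ:=2h(a^\circ)/\ell(a^\circ)\in[2\varepsilon/\ell_{\max},\,2H/\ell_{\max}].$$
A doubling grid covering this interval contains some $\alpha\in[\alpha^\circ,2\alpha^\circ]$. The action $a=O(w+\alpha v)$ maximizes $\alpha\ell-h$. Hence
$$\alpha\ell(a)\ge h(a)+h(a^\circ)\ge2\sqrt{h(a)h(a^\circ)},$$
which gives $\ell(a)/\sqrt{h(a)}\ge\ell(a^\circ)/(2\sqrt{h(a^\circ)})$. Return the best action found. ∎

**Lemma 6 (design).** In time polynomial in $d$ and $\log(2+\|w\|/\varepsilon)$, and also in $K$ for lists, one can compute a distribution $\pi$ on $A$ such that
$$N(v)^2\le16\kappa\,\mathbb E_{a\sim\pi}\langle b(a),v\rangle^2\quad\text{for all }v.$$

*Proof.* Let $k$ be the dimension of the span of $b(A)$. If $k=0$, any $\pi$ works. For lists, Khachiyan's algorithm [16] computes in polynomial time a design satisfying the inequality with factor $2k\le2\kappa$.

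In the oracle model, repeatedly choose $v_i$ orthogonal to $b_1,\dots,b_{i-1}$ with $N(v_i)>0$. It suffices to test a basis of the orthogonal complement. Let $b_i\in b(A)$ be given by Lemma 5 for $v_i$. This process ends with a basis $b_1,\dots,b_k$ of the span.

The matrix $(\langle v_i,b_j\rangle)$ is triangular, with absolute determinant at least $2^{-k}\prod_iN(v_i)$. For any $k$ vectors from $b(A)$, the corresponding absolute determinant is at most $k!\prod_iN(v_i)$.

Now apply Lemma 5 to the coordinate functionals of the current basis. Whenever it finds a vector with a coordinate exceeding 2 in absolute value, swap that vector into the corresponding position. Each swap at least doubles the absolute determinant, so there are at most $\log_2(2^kk!)$ swaps. At termination, every vector of $b(A)$ has coordinates in $[-4,4]$. By Cauchy–Schwarz, the uniform distribution on the basis actions works with factor $16k^2$. ∎

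We next estimate a Gaussian width by sampling, in the spirit of [15]. For $V\succ0$ and a standard Gaussian vector $G$, set
$$\omega=\mathbb E\,N(V^{-1/2}G),\qquad \mathrm{rad}=\max_a\|b(a)\|_{V^{-1}}\le\sqrt{\pi/2}\;\omega .$$

**Lemma 7 (width).** With $O(\Lambda)$ applications of Lemma 5, one can compute $W\ge0$ and $a^\sharp\in A$ such that, with probability at least $1-2T^{-3}$,
$$\omega\le4W\qquad\text{and}\qquad W^2\le C\gamma\Lambda\,\|b(a^\sharp)\|_{V^{-1}}^2.$$

*Proof.* Apply Lemma 5 to $\lceil36\Lambda\rceil$ independent vectors $V^{-1/2}G_i$. Let $W$ be the largest value found and $a^\sharp$ the corresponding action.

The Gaussian Poincaré inequality gives $\mathbb E N(V^{-1/2}G)^2\le\omega^2+\mathrm{rad}^2\le3\omega^2$. By Paley–Zygmund, each sample has $N\ge\omega/2$ with probability at least $1/12$. So the first inequality fails with probability at most $T^{-3}$.

With probability at least $1-T^{-3}$, all $\|G_i\|^2\le Cd\Lambda$. This proves the second inequality when $\gamma=d$. When $\gamma=\ln2K$, use instead a Gaussian tail bound and a union bound over samples and listed actions. ∎

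We use three standard results.

**Subgaussian comparison** (Talagrand; see [17, §§8.5–8.6]). Suppose $\mathbb Ee^{\langle v,Z\rangle}\le\exp(s^2\|v\|_{V^{-1}}^2/2)$ for all $v$. Then $N(Z)\le Cs(\omega+x\,\mathrm{rad})$ with probability at least $1-2e^{-x^2}$. In particular,
$$\Pr\big(N(Z)>Cs\sqrt\Lambda\,\omega\big)\le T^{-3}.\tag{1}$$

**Elliptical potential** [1]. If $\|X_t\|\le2$, $\lambda\ge4$ and $V_t=\lambda I+\sum_{j<t}X_jX_j^\top$, then
$$\sum_{t\le T}\|X_t\|_{V_t^{-1}}^2\le2d\ln(1+T/d).\tag{2}$$

**The Vovk–Azoury–Warmuth forecaster** [8, §11.8]. For $\|X_t\|\le2$, the predictions $\tilde y_t=X_t^\top(I+\sum_{j\le t}X_jX_j^\top)^{-1}\sum_{j<t}X_jY_j$ satisfy
$$\sum_t(\tilde y_t-Y_t)^2-\sum_t(\langle X_t,\theta\rangle-Y_t)^2\le1+d\ln(1+4T/d)\max_tY_t^2.\tag{3}$$

### Probes

To **probe** an action $a$, spend one round as follows.

- With probability $1-p(a)$, play $\hat a$ and record $X=0$, $Y=0$.
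- Otherwise draw a uniform sign $\chi$. Play $a$ if $\chi=1$ and $\hat a$ if $\chi=-1$. Record $X=a-\hat a$ and $Y=2\chi\cdot(\text{reward})$.

Then $\mathbb E XX^\top=b(a)b(a)^\top$. The noise $\xi=Y-\langle X,\theta\rangle$ is either $0$ or $\chi\langle a+\hat a,\theta\rangle+2\chi\eta$. Given $X$ and the past, it is therefore centered and subgaussian with variance proxy 8.

**Lemma 8.** Any probe has expected regret at most $2\varepsilon+L^2/(2\varepsilon)$, where $L=N(\theta-w)$.

*Proof.* For an optimal action $a^*$,
$$\langle a^*-\hat a,\theta\rangle\le L\sqrt{(\varepsilon+g(a^*))/\varepsilon}-g(a^*)\le\varepsilon+L^2/(4\varepsilon).$$
The additional cost of probing $a$ is $\frac12p(a)\langle\hat a-a,\theta\rangle\le(\varepsilon+L)/2$. Finally, $L/2\le\varepsilon/4+L^2/(4\varepsilon)$. ∎

## 3. Proof of Theorems 1 and 2

Set
$$\mu=\sqrt{\kappa/\gamma}\in[1,\sqrt d],\qquad\varepsilon=(\kappa\gamma)^{1/4}\sqrt{d\Lambda^5/T}.$$
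Round $t$ uses an estimate $w_t\in\mathbb B$ and makes one probe, recording $(X_t,Y_t)$. Let $b_t(\cdot)$ and $N_t$ be the objects of Section 2 for $(A_t,w_t,\varepsilon)$. They remain fixed in later rounds. Put
$$V_t=4\mu I+\sum_{j<t}X_jX_j^\top,\qquad|v|_t=\|v\|_{V_t^{-1}}.$$
Note that $\mu|X_t|_t^2\le1$ and $|b_t(a)|_t\le1$.

### 3.1 Retrospective statistics

For $s\le u$, define
$$P_j=I-\mu X_jX_j^\top V_j^{-1},\qquad\Pi_{s,u}=P_{u-1}\cdots P_s,\qquad\Pi_{s,s}=I,$$
$$k_{s,j}=\mu\,\Pi_{s,j}^\top V_j^{-1}X_j,\qquad Z_{s,u}(w)=\sum_{j=s}^{u-1}k_{s,j}\big(Y_j-\langle X_j,w\rangle\big).$$
The weight $k_{s,j}$ is known before $Y_j$ is observed, as in the decorrelation method of [11].

Expanding the square and using $\mu|X_j|_j^2\le1$ gives
$$|P_jv|_{j+1}^2\le|P_jv|_j^2\le|v|_j^2-\mu\,(X_j^\top V_j^{-1}v)^2.\tag{4}$$
Also, $\Pi_{s,j+1}v=\Pi_{s,j}v-\langle k_{s,j},v\rangle X_j$. Telescoping these two relations yields
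$$\sum_{j=s}^{u-1}\langle k_{s,j},v\rangle^2\le\mu|v|_s^2,\tag{5}$$
$$\langle v,Z_{s,u}(w)-Z_{s,u}(w')\rangle=\langle v-\Pi_{s,u}v,\;w'-w\rangle.\tag{6}$$

### 3.2 The algorithm

Let $\hat y_j$ be the prediction $\tilde y_j$ from (3), clipped to $[-2,2]$. We regress on these predictions, following [2]. Maintain a list $\mathcal C$ of affine functions, called cuts. It starts empty, and its size is capped at $\lceil5T^2(4\mu+16T)\rceil+1$.

In round $t$:

1. **Fit.** Find $w\in\mathbb B$ whose value is within $T^{-2}$ of the minimum over $\mathbb B$ of
$$\Psi(w)=4\mu\|w\|^2+\sum_{j<t}(\langle X_j,w\rangle-\hat y_j)^2+\sum_{f\in\mathcal C}\max\{f(w),0\}^2 .$$

2. **Test.** For each $1\le s<u\le t$, apply Lemma 5 to $N_s$ and $Z_{s,u}(w)$. For the returned action $a$, consider the two functions
$$f(\cdot)=\pm\langle b_s(a),Z_{s,u}(\cdot)\rangle-\Delta_s.$$
If some such function has $f(w)>3/T$ and the cap has not been reached, add it to $\mathcal C$ and return to step 1. Otherwise set $w_t=w$.

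3. **Design.** For $(A_t,w_t,\varepsilon)$, compute $\pi_t$ by Lemma 6 and $(W_t,a_t^\sharp)$ by Lemma 7 with $V=V_t$. Set $\Delta_t=C_0\sqrt{\mu\Lambda}\,W_t$, where $C_0$ is a sufficiently large absolute constant.

4. **Probe** an action drawn from $\frac12\pi_t+\frac12\delta_{a_t^\sharp}$.

For the analysis, run steps 1 and 2 once more to define $w_{T+1}$, and put $w_{T+2}=\theta$.

By (4) and (6), every cut present in round $t$ is 2-Lipschitz in $\|\cdot\|_{V_t}$. Thus $\Psi$ is convex and its gradient has a polynomially bounded Lipschitz constant. Projected gradient descent performs step 1 in polynomial time. The cap then makes the whole algorithm polynomial-time.

### 3.3 The tests are valid and the estimates move little

Let $\mathcal F_t$ contain everything determined just before step 4 of round $t$, including the whole set $A_t$.

We have $Z_{s,u}(\theta)=\sum_jk_{s,j}\xi_j$. By (5) and the usual exponential supermartingale,
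$$\mathbb E\big[e^{\langle v,Z_{s,u}(\theta)\rangle}\mid\mathcal F_s\big]\le e^{4\mu|v|_s^2}.$$
The seminorm $N_s$ is $\mathcal F_s$-measurable, so (1) applies conditionally.

Let $\mathcal G$ be the event that the conclusions of Lemma 7 hold in every round and that $N_s(Z_{s,u}(\theta))\le\Delta_s$ for all $s<u\le T+1$. A union bound gives $\Pr(\mathcal G^c)\le2/T$.

Define
$$D_s=2\Delta_s+6/T,\qquad\Phi=4\mu+\sum_{j\le T}(\langle X_j,\theta\rangle-\hat y_j)^2,\qquad M=\sqrt\Phi+2.$$

**Lemma 9.** On $\mathcal G$, for $s<u\le T+1$ and $u\le t\le T+2$,
$$N_s(Z_{s,u}(w_t))\le D_s.\tag{7}$$
Moreover, on $\mathcal G$, for all indices $s_1<t_1\le s_2<t_2\le\dots\le T+2$,
$$\sum_i\|w_{t_i}-w_{s_i}\|_{V_{s_i}}^2\le M^2.\tag{8}$$

*Proof.* On $\mathcal G$, every cut has $f(\theta)\le0$. Hence $\min\Psi\le\Psi(\theta)\le\Phi\le4\mu+16T$ throughout the run.

In round $t$, the function $\Psi-\|\cdot\|_{V_t}^2$ is convex. The exact minimizer $w^\circ$ therefore satisfies
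$$\Psi(w')\ge\Psi(w^\circ)+\|w'-w^\circ\|_{V_t}^2\qquad(w'\in\mathbb B).\tag{9}$$
In particular, the computed point has $\|w-w^\circ\|_{V_t}\le1/T$. A new cut thus has $f(w^\circ)>1/T$, and it raises the minimum by at least
$$\min_{x\ge0}\big[x^2+\max\{1/T-2x,0\}^2\big]=\frac1{5T^2}.$$
The objective only increases during the run, so the cap is never reached. Every $w_t$ with $t\le T+1$ therefore passes all its tests, and Lemma 5 gives (7). For $t=T+2$, (7) follows from the definition of $\mathcal G$.

Let $w_t^\circ$ and $m_t$ be the minimizer and minimum of the final objective in round $t$. Put $w_{T+2}^\circ=\theta$ and $m_{T+2}=\Phi$. Monotonicity and (9) give
$$\|w_t^\circ-w_s^\circ\|_{V_s}^2\le m_t-m_s\qquad(s<t).$$
So the sum in (8) is at most $\Phi$ for the exact minimizers. Passing to the computed points changes each norm by at most $2/T$. There are at most $T+1$ terms, and Minkowski's inequality gives (8). ∎

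We will need two moment bounds:
$$\mathbb EM^2\le Cd\Lambda^2,\qquad\mathbb E\Big[\mathbf 1_{\mathcal G}\sum_tD_t^2\Big]\le C\mu\gamma d\Lambda^3.\tag{10}$$
For the first, the left side of (3) has expectation $\mathbb E\sum_t(\tilde y_t-\langle X_t,\theta\rangle)^2$. Clipping decreases these errors, and $\mathbb E\max_tY_t^2\le C\Lambda$. For the second, combine Lemma 7 and (2) with
$$|b_t(a_t^\sharp)|_t^2\le2\,\mathbb E\big[|X_t|_t^2\mid\mathcal F_t\big].$$

### 3.4 The untested part is small in aggregate

Let $L_t=N_t(\theta-w_t)\le4$. Choose an $\mathcal F_t$-measurable $q_t\in\pm b_t(A_t)$ with $\langle q_t,\theta-w_t\rangle=L_t$. The learner need not be able to find $q_t$.

By (6), the tests control the component $q_t-\Pi_{t,u}q_t$. The next lemma controls what remains.

**Lemma 10.** For a fixed interval $I=\{s,\dots,u-1\}$, let $R_I=\sum_{t\in I}L_t\Pi_{t,u}q_t$. Then
$$\mathbb E|R_I|_u^2\le\frac{32\kappa}{\mu}\,\mathbb E\sum_{t\in I}L_t^2.$$

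*Proof.* Put $R_s=0$, $r_t=R_t+L_tq_t$ and $R_{t+1}=P_tr_t$, so that $R_u=R_I$. Let $x=q_t^\top V_t^{-1}r_t$. Then
$$|r_t|_t^2=|R_t|_t^2+2L_tx-L_t^2|q_t|_t^2.$$
The vector $r_t$ is $\mathcal F_t$-measurable. Step 4 uses $\pi_t$ with probability $1/2$, so Lemma 6 gives
$$\mathbb E\big[(X_t^\top V_t^{-1}r_t)^2\mid\mathcal F_t\big]\ge x^2/(32\kappa).$$
By (4),
$$\mathbb E\big[|R_{t+1}|_{t+1}^2\mid\mathcal F_t\big]\le|R_t|_t^2+2L_tx-\frac{\mu x^2}{32\kappa}\le|R_t|_t^2+\frac{32\kappa}{\mu}L_t^2 .$$
Take expectations and sum over $t\in I$. ∎

### 3.5 A dyadic decomposition

Let $n=\lceil\log_2T\rceil$. For $i=0,\dots,n$, let $\mathcal I_i$ partition $\{1,\dots,T\}$ into consecutive blocks of length $2^i$, with the last possibly shorter.

For $I\in\mathcal I_i$, put $u(I)=1+\max I$. If $i<n$, let $u^+(I)$ be the value of $u$ on the parent block in $\mathcal I_{i+1}$. If $i=n$, put $u^+(I)=T+2$. Define $e_I=w_{u^+(I)}-w_{u(I)}$. Summing over the one block per level that contains $t$ gives
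$$\theta-w_t=(w_{t+1}-w_t)+\sum_{I\ni t}e_I.\tag{11}$$

Work on $\mathcal G$. Within one level, the nontrivial intervals $[u(I),u^+(I)]$ have disjoint interiors. Hence (8) gives
$$\sum_{I\in\mathcal I_i}\|e_I\|_{V_{u(I)}}^2\le M^2.$$
For $t\in I$, both $w_{u(I)}$ and $w_{u^+(I)}$ satisfy (7) for the pair $(t,u(I))$. By (6),
$$\langle q_t-\Pi_{t,u(I)}q_t,\;e_I\rangle\le2D_t.$$
Consequently,
$$\sum_{t\in I}L_t\langle q_t,e_I\rangle\le2\sum_{t\in I}L_tD_t+|R_I|_{u(I)}\,\|e_I\|_{V_{u(I)}}.$$

Take the inner product of (11) with $L_tq_t$ and sum over $t$. Bound the first term using $|q_t|_t\le1$ and (8). By Cauchy–Schwarz, on $\mathcal G$,
$$\sum_tL_t^2\le M\Big(\sum_tL_t^2\Big)^{1/2}+2(n+1)\sum_tL_tD_t+M\sum_{i=0}^n\Big(\sum_{I\in\mathcal I_i}|R_I|_{u(I)}^2\Big)^{1/2}.$$

Let $S=\mathbb E\sum_tL_t^2$. The event $\mathcal G^c$ contributes at most $16T\cdot2/T=32$ to $S$. Take expectations and apply Cauchy–Schwarz, (10) and Lemma 10:
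$$S\le32+C\Lambda\sqrt S\,\Big(\sqrt{\mu\gamma d\Lambda^3}+\sqrt{(\kappa/\mu)\,d\Lambda^2}\Big).$$
Since $\mu\gamma=\kappa/\mu=\sqrt{\kappa\gamma}$, it follows that $S\le C\sqrt{\kappa\gamma}\,d\Lambda^5$. Lemma 8 now gives
$$\mathbb E\,\mathrm{Reg}\le2\varepsilon T+\frac S{2\varepsilon}\le C(\kappa\gamma)^{1/4}\sqrt{dT}\,\Lambda^{5/2}.$$
Substituting the two choices of $(\kappa,\gamma)$ proves Theorems 1 and 2. ∎

## 4. Proof of Theorem 3

We hide one good action outside a small ball, as in oracle lower bounds for estimating diameters [7]. We correlate that action with the posterior error and refresh it in blocks, following Jin's construction for lists [14].

Set
$$\tau=4\sqrt{\ln(3dT(Q+1))},\qquad r=\frac{\tau}{2\sqrt d},\qquad\sigma^2=\frac d{Tr^2}.$$
Since $T\ge d^3$, we have $4\le\tau\le C\sqrt{\ln(QT)}$ and $\sigma^2d\le1/4$. Draw $\theta\sim\mathcal N(0,\sigma^2I)$. We will discard the event $\|\theta\|>1$.

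For $U\in\mathbb R^d$, let
$$A(U)=r\mathbb B\cup\{U/(2\sqrt d)\}.$$
Call a query $v$ a **hit** if $\langle U,v\rangle>\tau\|v\|$. The oracle returns the extra point on a hit. Otherwise it returns $rv/\|v\|$, or $0$ if $v=0$. This is an exact optimization oracle.

### Part (a)

**The adversary.** Split time into $J=\lceil\sqrt d\rceil$ blocks, each of length at most $2T/\sqrt d$. Put $\rho^2=1/(2\sqrt d)$. Throughout block $j$, offer $A(U_j)$, where
$$U_j=\rho\,\Sigma_j^{-1/2}(\theta-m_j)+\sqrt{1-\rho^2}\,G_j$$
and $G_j$ is a fresh standard Gaussian vector. Omit the extra point if $\|U_j\|>2\sqrt d$.

Here $(m_j,\Sigma_j)$ is obtained from the prior by the usual Gaussian linear-model updates, treating earlier rewards and $U_1,\dots,U_{j-1}$ as observations. In particular,
$$\Sigma_1=\sigma^2I,\qquad\Sigma_{j+1}^{-1}=\Big(1+\frac{\rho^2}{1-\rho^2}\Big)\Sigma_j^{-1}+\sum_{t\in\text{block }j}a_ta_t^\top.\tag{12}$$
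The adversary does not need to see the learner's queries.

**A reference game.** Couple the real game to one with the same randomness and the following rules:

- Oracles of the current block answer as if the set were $r\mathbb B$.
- Oracles of completed blocks answer truthfully, and $U_j$ is revealed when block $j$ ends.
- A proposed action outside $r\mathbb B$ is replaced by $0$.

Extend the learner arbitrarily to inconsistent histories, keeping its query budget.

Given the learner's random seed, its queries and actions in the reference game are functions of past rewards and revealed vectors. Therefore $\mathcal N(m_j,\Sigma_j)$ is the true posterior at the start of block $j$. Conditionally on that history, $U_j\sim\mathcal N(0,I)$. All calculations below are in the reference game.

**Hits are unlikely.** Fix a round in block $j$. Given the learner's information, $U_j$ is Gaussian with some mean $\nu$ and covariance at most $I$.

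Each reward in the block changes this mean by $h_t\zeta_t$. Here $\zeta_t$ is a standard Gaussian innovation, and $h_t$ is the conditional covariance of $U_j$ with the reward, divided by the reward's conditional standard deviation. That deviation is at least 1. The covariance is $\rho\,\Omega_t\Sigma_j^{1/2}a_t$, where $\Omega_t\preceq I$ is the current posterior covariance of $\Sigma_j^{-1/2}(\theta-m_j)$. Hence $\|h_t\|\le\rho\sigma r$.

Summing over the earlier rounds of the block, the matrix $H=\sum_th_th_t^\top$ satisfies
$$\operatorname{tr}H\le(2T/\sqrt d)\,\rho^2\sigma^2r^2=1.$$
For every fixed $x$, we have $\mathbb E\exp(\langle x,\nu\rangle-x^\top Hx/2)=1$. Integrating over $x\sim\mathcal N(0,I)$ gives
$$\mathbb E\Big[\det(I+H)^{-1/2}\exp\big(\tfrac12\nu^\top(I+H)^{-1}\nu\big)\Big]=1.$$
Since $\det(I+H)\le e$ and $I+H\preceq2I$, we obtain $\mathbb Ee^{\|\nu\|^2/4}\le\sqrt e$. A query in this round therefore hits $U_j$ with probability at most
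$$\Pr(\|\nu\|>\tau/2)+e^{-\tau^2/8}\le3e^{-\tau^2/16}=\frac1{dT(Q+1)}.$$

Count each proposed action as one additional query. Let $\mathcal E$ be the event that no query hits the vector of the block in which it is made, that $\|\theta\|\le1$, and that all $\|U_j\|\le2\sqrt d$. Each norm condition fails with probability at most $e^{-d/2}$. For sufficiently small $c$, the hypothesis gives
$$\Pr(\mathcal E^c)\le1/d+(T+1)e^{-d/2}\le2/d.$$
A legal action outside $r\mathbb B$ would itself be a hit. Thus the two games coincide on $\mathcal E$, and all actions played on that event lie in $r\mathbb B$.

**The hidden action is good.** By (12),
$$\operatorname{tr}\Sigma_j^{-1}\le(1+2\rho^2)^J(d/\sigma^2+Tr^2)\le2e^2d/\sigma^2\le16d/\sigma^2.$$
Jensen's inequality gives $\operatorname{tr}\Sigma_j^{1/2}\ge d\sigma/4$. Therefore
$$\mathbb E\langle U_j,\theta\rangle=\rho\,\mathbb E\operatorname{tr}\Sigma_j^{1/2}\ge\rho d\sigma/4 .$$
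Also,
$$\mathbb E\langle U_j,\theta\rangle^2\le(\mathbb E\|U_j\|^4\,\mathbb E\|\theta\|^4)^{1/2}\le3d^2\sigma^2.$$
By Cauchy–Schwarz, restricting the first expectation to $\mathcal E$ loses at most $\sigma\sqrt{6d}$.

On $\mathcal E$, every round of block $j$ has regret at least $\langle U_j,\theta\rangle/(2\sqrt d)-r\|\theta\|$. Using $\mathbb E\|\theta\|\le\sigma\sqrt d$ and $r\ge2/\sqrt d$, we get
$$\mathbb E[\mathrm{Reg}\,\mathbf 1_{\mathcal E}]\ge T\sigma\sqrt d\,(\rho/8-2r).$$
For sufficiently small $c$, the hypothesis ensures $r\le\rho/32$. Hence
$$\mathbb E[\mathrm{Reg}\,\mathbf 1_{\mathcal E}]\ge\frac{\rho\,d^{3/2}\sqrt T}{8\tau}.\tag{13}$$
Real regret is nonnegative, and $\mathcal E$ implies $\theta\in\mathbb B$. So some fixed $\theta\in\mathbb B$ has at least this expected regret. Substituting $\rho=d^{-1/4}/\sqrt2$ proves (a).

### Part (b)

Use blocks of length one and $\rho=1$. Compute $(m_t,\Sigma_t)$ from the rewards alone, and never reveal the vectors $U_t$ in the reference game. No revelation is needed, because past oracles are never queried.

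Given the learner's information, $U_t\sim\mathcal N(0,I)$. Each query hits with probability at most $e^{-\tau^2/2}$, so again $\Pr(\mathcal E^c)\le2/d$. Moreover,
$$\operatorname{tr}\Sigma_t^{-1}\le d/\sigma^2+Tr^2=2d/\sigma^2.$$
The hypothesis $\ln(QT)\le cd$ ensures $r\le1/32$. The preceding regret calculation gives (13) with $\rho=1$. ∎

## 5. Proof of Theorem 4

We combine the tools of Section 2 with Auer's device of keeping separate data at each accuracy level [5].

Put $\varepsilon_\ell=2^{2-\ell}$ and $\varepsilon_*=d\sqrt{\Lambda^3/T}$. Let $n\ge0$ be the least integer with $\varepsilon_n\le\varepsilon_*$. Each level $\ell<n$ maintains
$$V^\ell=4I+\sum XX^\top,\qquad\theta^\ell=(V^\ell)^{-1}\sum XY,$$
where the sums run over the probes assigned to that level.

Begin each round with $w=0$. For $\ell=0,\dots,n-1$:

1. Form $N$ from $(A_t,w,\varepsilon_\ell)$ and apply Lemma 7 with $V^\ell$.
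2. If $C_1\sqrt\Lambda\,W>\varepsilon_\ell/48$, probe $a^\sharp$, assign the observation to level $\ell$, and end the round.
3. Otherwise set $w=\theta^\ell$ and continue.

If level $n$ is reached, play $O_t(w)$. Here $C_1$ is a sufficiently large absolute constant.

There are $O(\Lambda)$ levels and $O(\Lambda)$ searches per level. Every estimate has norm at most $\sum_j|Y_j|$, so Lemma 5 gives $O(\Lambda^3)$ expected calls per round.

**Concentration.** Generate a separate copy of the probe sign and reward noise for each round and level. This does not change the law of the run. Fix all other randomness.

By induction on $\ell$, the copies at levels below $\ell$ determine which rounds reach level $\ell$, the seminorms used there, and the regressors assigned to it. Conditional on those copies, the level-$\ell$ noises are independent, centered and subgaussian. Write
$$\theta^\ell-\theta=(V^\ell)^{-1}\sum X\xi-4(V^\ell)^{-1}\theta .$$
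Inequality (1) applies to the first term with $s^2=8$. The second term has seminorm at most $2\,\mathrm{rad}$.

Thus, except with total probability $O(\Lambda/T^2)$, every visited level satisfies the conclusions of Lemma 7 and
$$N(\theta^\ell-\theta)\le C_1\sqrt\Lambda\,W.$$
Call a round good if these statements hold at all its visited levels. Goodness is determined before the round's probe. Other rounds contribute $O(1)$ expected regret in total.

**An invariant.** Let $\Gamma(a)$ be the true suboptimality gap in a good round. We claim that, on entering level $\ell$,
$$|g(a)-\Gamma(a)|\le(\varepsilon_\ell+\Gamma(a))/2\qquad\text{for all }a\in A_t.\tag{14}$$
This is immediate for $\ell=0$. Suppose it holds at level $\ell$ and the algorithm continues. Write $\varepsilon=\varepsilon_\ell$. Then $N(\theta^\ell-\theta)\le\varepsilon/48$, so
$$|\langle a-\hat a,\theta^\ell-\theta\rangle|\le(\varepsilon+g(a))/48\le(\varepsilon+\Gamma(a))/32.$$
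Let $a'$ be the new greedy action. Comparing it with an optimal action gives $\Gamma(a')\le(2\varepsilon+\Gamma(a'))/32$, hence $\Gamma(a')\le2\varepsilon/31$. The new estimated gaps satisfy
$$|g'(a)-\Gamma(a)|\le\frac{2\varepsilon+\Gamma(a)+\Gamma(a')}{32}+\Gamma(a')\le\frac\varepsilon4+\frac{\Gamma(a)}2.$$
This is (14) at level $\ell+1$.

**Regret.** By (14), $\Gamma(\hat a)\le\varepsilon_\ell$ and $p(a)\Gamma(a)\le2\varepsilon_\ell$. A good round that probes at level $\ell$ therefore has conditional expected regret at most $2\varepsilon_\ell$. In such a round, Lemma 7 and the test in step 2 give, conditionally,
$$\mathbb E\|X\|_{(V^\ell)^{-1}}^2=\|b(a^\sharp)\|_{(V^\ell)^{-1}}^2\ge\frac{\varepsilon_\ell^2}{Cd\Lambda^2}.$$
By (2), the expected number of these rounds is at most $Cd^2\Lambda^3/\varepsilon_\ell^2$. A good round that reaches level $n$ costs at most $\varepsilon_*$. Hence
$$\mathbb E\,\mathrm{Reg}\le C+T\varepsilon_*+\sum_{\ell<n}\frac{Cd^2\Lambda^3}{\varepsilon_\ell}\le Cd\sqrt T\,\Lambda^{3/2}.\qquad∎$$
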